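\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ovc}{Orthogonal Vectors Conjecture}
\newtheorem*{hsc}{Hitting Set Conjecture}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\poly}{\mathrm{poly}}

\title{Short Proofs of the Conditional Hardness of Earth Mover Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Earth Mover Distance (EMD) of two $n$-point sets in Euclidean space is the length of the shortest perfect matching between them. Rohatgi (2019) ruled out truly subquadratic algorithms for computing it in $2^{O(\log^* n)}$ dimensions, under the Orthogonal Vectors Conjecture, and for finding a $(1+1/n^\delta)$-approximate matching in $\omega(\log n)$ dimensions, under the Hitting Set Conjecture. We give short, self-contained proofs of both theorems at full strength.
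\begin{itemize}
\item For exact EMD, we place two copies of a closest pair instance at heights $0$ and $h$, with the colors exchanged. The vertical matching is optimal exactly when no pair is closer than $h$.
\item For approximate EMD, we reduce from Hitting Set directly, with one round of sampling and one EMD instance.
\end{itemize}
The same two arguments yield Rohatgi's theorems on low-rank assignment and asymmetric EMD.
\end{abstract}

\section{Introduction}

An instance of the \emph{Earth Mover Distance (EMD) problem} consists of $n$ red and $n$ blue points in $\mathbb{R}^D$. The task is to compute the least total Euclidean length of a perfect matching between the two colors. In \emph{EMD matching} the matching itself must be reported. In the \emph{asymmetric} versions there may be fewer than $n$ red points, and only the red points must all be matched.

EMD is a standard way to compare distributions, for instance in image retrieval \cite{RTG00}. In fixed dimension it can be $(1+\eta)$-approximated in nearly linear time \cite{KNP19}. In high dimension, truly subquadratic $(1+\eta)$-approximations are known for every constant $\eta>0$ \cite{AZ23,BCJW25}, but the exponent of the running time tends to $2$ as $\eta \to 0$.

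Rohatgi \cite{Roh19} proved quadratic conditional lower bounds for both the exact and the approximate problem, and we know of no other proofs of them. His reduction for exact EMD makes $n$ points equidistant from a dummy point, using an algorithm that writes integers as sums of squares. His reduction for approximate EMD passes through three intermediate problems. We show that the dummy points, the sums of squares and these intermediate problems can all be removed.

\subsection{Our Results}

The four theorems below are Theorems 1.1--1.4 of \cite{Roh19}, with the same hypotheses and parameters. Our contribution is their proofs. We do not revisit the side results of \cite{Roh19} (its Theorems 1.5 and 4.5).

\subsubsection{Exact EMD from Orthogonal Vectors}

Given $A,B \subseteq \{0,1\}^d$ of size $n$ each, the \emph{Orthogonal Vectors (OV) problem} \cite{Wil05} is to decide whether $a \cdot b = 0$ for some $(a,b) \in A \times B$. A running time is \emph{truly subquadratic} if it is $O(n^{2-\epsilon})$ for some constant $\epsilon>0$.

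\begin{ovc}
For no dimension $d(n)=\omega(\log n)$ does OV have a truly subquadratic randomized algorithm.
\end{ovc}

\begin{theorem}\label{thm:exact}
For some absolute constant $c>0$ and every $D(n)=\Omega(c^{\log^* n})$, a truly subquadratic algorithm for EMD in $D(n)$ dimensions with $O(\log n)$-bit coordinates would refute the Orthogonal Vectors Conjecture.
\end{theorem}

Squaring the edge lengths in the proof gives the following companion result (Appendix~\ref{app:lowrank}).

\begin{theorem}\label{thm:lowrank}
For some absolute constant $c>0$ and every $r(n)=\Omega(c^{\log^* n})$, a truly subquadratic algorithm for minimum weight assignment on $n\times n$ matrices of rank at most $r(n)$ would refute the Orthogonal Vectors Conjecture.
\end{theorem}

As in \cite{Roh19}, we start from Chen's lower bound for bichromatic closest pair \cite{Che20}. So that no step is left to a citation, Appendix~\ref{app:chen} proves that bound as well. Our reduction to EMD borrows a classical device from the study of imperfect matchings: double the graph and join each vertex to its copy (see, e.g., \cite{RT12}). The observation here is that a single extra coordinate realizes this device in Euclidean space.

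\subsubsection{Approximate EMD from Hitting Set}

Call $a\in A$ a \emph{hitting vector} if it is orthogonal to no vector of $B$. The \emph{Hitting Set (HS) problem} \cite{AVW16} has the same input as OV and asks whether $A$ contains a hitting vector.

\begin{hsc}
For no dimension $d(n)=\omega(\log n)$ does HS have a truly subquadratic randomized algorithm.
\end{hsc}

\begin{theorem}\label{thm:approx}
Let $\delta>0$ and $D(n)=\omega(\log n)$. A truly subquadratic algorithm for $(1+1/n^\delta)$-approximate EMD matching in $\{0,1\}^{D(n)}$ would refute the Hitting Set Conjecture.
\end{theorem}

\begin{theorem}\label{thm:asym}
Let $\eta(n)=1/\omega(\log n)$ and $D(n)=\omega(\log n)$. A truly subquadratic algorithm for $(1+\eta(n))$-approximate asymmetric EMD matching in $\{0,1\}^{D(n)}$ would refute the Hitting Set Conjecture.
\end{theorem}

We keep several ideas of \cite{Roh19}: deal with the popular vectors of $B$ by sampling, duplicate $B$, and finish by exhaustive search or by repeated halving. Two changes shorten the proof.

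First, we analyze the matching only when there is no hitting vector. In that case every edge of an optimal matching has the least possible length. So there is no need to solve a maximum matching problem, to cap the cost of bad edges, or to reduce asymmetric EMD to EMD. Second, we charge each vector of $A$ to just one orthogonal partner. A single round of sampling then replaces two rounds of degree estimation. Figure~\ref{fig:summary} compares the reductions.

\begin{figure}[ht]
\centering
\small
\begin{tabular}{llll}
\hline
Result & Proof & Chain of reductions & Dimension\\
\hline
Thm.~\ref{thm:exact} & \cite{Roh19} & closest pair $\to$ EMD, by sums of squares & $D\mapsto 2D+O(1)$\\
 & here & closest pair $\to$ EMD, by two copies & $D \mapsto D+1$\\
\hline
Thm.~\ref{thm:approx} & \cite{Roh19} & HS $\to$ Find-OV $\to$ Maximum Orthogonal Matching & $d\mapsto 24d+2$\\
 & & \qquad $\to$ asymmetric EMD $\to$ EMD & \\
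 & here & HS $\to$ EMD & $d \mapsto 3d$\\
\hline
\end{tabular}
\caption{The original reductions and the present ones}
\label{fig:summary}
\end{figure}

\section{Preliminaries}

As in the reductions of \cite{Roh19}, inputs may contain repeated vectors, and the copies count as different elements. Parameters such as $D(n)$ and $\eta(n)$ are taken to be efficiently computable. An algorithm for $D$ dimensions also serves for fewer, by treating the missing coordinates as zeros. Throughout, $n$ is sufficiently large, norms are Euclidean, $\log$ has base $2$, and $\tilde O$ hides powers of $\log n$.

\subsection{Earth Mover Distance}

Let $X,Y\subseteq\mathbb{R}^D$ with $|X|\le|Y|$. The \emph{size} of this instance is $|Y|$. A \emph{matching} is an injection $\pi:X\to Y$, its \emph{cost} is $\sum_{x\in X}\norm{x-\pi(x)}$, and $\EMD(X,Y)$ is the least cost of a matching. A matching is \emph{$(1+\eta)$-approximate} if it costs at most $(1+\eta)\,\EMD(X,Y)$. Unless a problem is called asymmetric, it requires $|X|=|Y|$.

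\subsection{Orthogonal matchings}

For $U,V\subseteq\{0,1\}^d$, we say that $U$ \emph{fits into} $V$ if some injection $\pi:U\to V$ satisfies $u\cdot\pi(u)=0$ for all $u\in U$. We write $kB$ for the multiset with $k$ copies of each vector of $B$.

\subsection{Relevant prior work}

For $P,Q\subseteq\mathbb{Z}^D$ of size $n$ each, let $\mu(P,Q)=\min_{p\in P,\,q\in Q}\norm{p-q}$. The \emph{bichromatic closest pair} problem is to compute the integer $\mu(P,Q)^2$. We use Chen's theorem in the following form, which is proved in Appendix~\ref{app:chen}.

\begin{theorem}[after Chen \cite{Che20}]\label{thm:chen}
For some $d(n)=\omega(\log n)$, OV in $d(n)$ dimensions reduces in $n^{1+o(1)}$ time to $n^{o(1)}$ instances of bichromatic closest pair. Each has size $n$, dimension $O(100^{\log^* n})$, and integer coordinates of absolute value $n^{o(1)}$.
\end{theorem}

\section{Exact EMD from two copies of the input}\label{sec:exact}

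Put $P$ in red and $Q$ in blue at height $0$, and put the same points at height $h$ with the colors exchanged. Every point now has a partner at distance $h$, directly above or below it. The only edges that can be shorter join a point of $P$ to a point of $Q$.

\begin{lemma}\label{lem:layers}
Let $P,Q\subseteq\mathbb{Z}^D$ have size $n$ each, let $\mu=\mu(P,Q)$, and let $h>0$. Define
\[
X=(P\times\{0\})\cup(Q\times\{h\}),\qquad Y=(P\times\{h\})\cup(Q\times\{0\}).
\]
If $\mu\ge h$, then $\EMD(X,Y)=2nh$. If $\mu<h$, then $\EMD(X,Y)\le 2nh-2(h-\mu)$.
\end{lemma}

\begin{proof}
Matching each point to its own copy costs $2nh$. An edge between different heights has length at least $h$. An edge within one height joins $P$ to $Q$, so it has length at least $\mu$. Hence the vertical matching is optimal if $\mu\ge h$. If $\mu<h$, take a closest pair $(p,q)$ and replace the vertical edges at $p$ and $q$ by the two horizontal edges between them, each of length $\mu$.
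\end{proof}

It remains only to scale the points so that $h$ can be an integer.

\begin{theorem}\label{thm:cp}
Bichromatic closest pair of size $n$ in $\{-W,\dots,W\}^D$ reduces to $O(\log(2DW))$ instances of EMD of size $2n$ in $\mathbb{Z}^{D+1}$, with coordinates bounded by $\poly(D,W)$. Each instance is built in nearly linear time, and its value is needed only up to an additive error less than $1$.
\end{theorem}

\begin{proof}
The number $\mu^2=\mu(P,Q)^2$ is an integer in $[0,4DW^2]$. By binary search, it suffices to decide whether $\mu^2\ge t$ for a given integer $t\in[1,4DW^2]$. Multiply all points by $4t$ and apply Lemma~\ref{lem:layers} with $h=\lfloor 4t\sqrt t\rfloor$. If $\mu^2\ge t$, then $4t\mu\ge h$ and the EMD is $2nh$. If $\mu^2\le t-1$, then
\[
h-4t\mu\ \ge\ 4t\left(\sqrt t-\sqrt{t-1}\right)-1\ \ge\ 2\sqrt t-1\ \ge\ 1,
\]
and the EMD is at most $2nh-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
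Take $c=101$. Theorems~\ref{thm:chen} and~\ref{thm:cp} reduce OV in some dimension $\omega(\log n)$ to $n^{o(1)}$ instances of EMD of size $2n$. These have $o(\log n)$-bit coordinates and dimension $O(100^{\log^* n})\le D(2n)$. An $O(n^{2-\epsilon})$ time algorithm for EMD, where we may assume $\epsilon<1$, therefore solves OV in $n^{2-\epsilon+o(1)}$ time. If the algorithm is randomized, each comparison in the binary search is decided by the majority of $O(\log n)$ runs.
\end{proof}

Saha, Xu and Ye \cite{SXY26} recently used algebraic number theory to extend Chen's lower bound to every efficiently constructible dimension $\omega(1)$. Theorem~\ref{thm:cp} carries their bound over to EMD, as does the reduction of \cite{Roh19}. We do not use their result.

\section{Approximate EMD directly from Hitting Set}\label{sec:approx}

Our algorithms for Hitting Set maintain a set $R\subseteq A$ of candidates. A vector is deleted from $R$ only after we have seen a vector of $B$ orthogonal to it, so a hitting vector is never deleted. We must show that if there is no hitting vector, then $R$ quickly becomes small.

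Each vector of $A$ then has an orthogonal partner in $B$, but the partners need not form a matching, since one vector may serve many. Such a vector is easy to find, because it is likely to be the partner of a member of a random sample of $A$.

\begin{lemma}\label{lem:sample}
Let $A,B\subseteq\{0,1\}^d$ have size $n$ each, and let $1\le k\le n$ be an integer. In $\tilde O(n^2d/k)$ time one can compute a set $R\subseteq A$ that contains every hitting vector. If there is no hitting vector, then $R$ fits into $kB$ with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Order $B$, and let $f(a)$ be the first vector of $B$ orthogonal to $a$, if there is one. Start with $R=A$, and draw $s=\lceil 2(n/k)\ln n\rceil$ independent uniform samples from $A$. For each sample $a$, scan $B$ for $f(a)$, and if it exists, delete from $R$ all vectors orthogonal to $f(a)$. This takes $O(snd)$ time and deletes no hitting vector.

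Suppose that there is no hitting vector, so $f$ is defined on all of $A$. A fiber $f^{-1}(b)$ that contains a sample is deleted entirely. A fiber with more than $k$ elements contains no sample with probability at most $(1-k/n)^s\le n^{-2}$. There are at most $n$ fibers, so with probability at least $1-1/n$ the map $f$ is at most $k$-to-one on $R$. Then $R$ fits into $kB$.
\end{proof}

Next we turn inner products into distances by a coordinatewise substitution of a standard kind (cf.\ \cite{AW15} and \cite[Lemma 4.2]{Roh19}). Define $\phi,\psi:\{0,1\}^d\to\{0,1\}^{3d}$ by
\[
\phi(u)=(u,\ u,\ \mathbf{0}),\qquad \psi(v)=(\mathbf{0},\ \mathbf{1}-v,\ v).
\]
We regard a matching of $\phi(U)$ into $\psi(V)$ as a matching of $U$ into $V$.

\begin{lemma}\label{lem:match}
If $U$ fits into $V$, then a $(1+\eta)$-approximate matching of $\phi(U)$ into $\psi(V)$ has at most $2\eta d|U|$ pairs $(u,v)$ with $u\cdot v\neq0$.
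\end{lemma}

\begin{proof}
For bits $x,y$ we have $x^2+(x+y-1)^2+y^2=1+2xy$. Summing over the coordinates,
\[
\norm{\phi(u)-\psi(v)}^2=d+2\,u\cdot v .
\]
So an orthogonal pair costs $\sqrt d$, and any other pair costs at least $\sqrt{d+2}\ge\sqrt d\,(1+\frac1{2d})$. Since $U$ fits into $V$, the optimal cost is $\sqrt d\,|U|$. A matching with $m$ non-orthogonal pairs costs at least $\sqrt d\,(|U|+\frac m{2d})$. If it is $(1+\eta)$-approximate, then $\frac m{2d}\le\eta|U|$.
\end{proof}

If the matching algorithm is randomized, we run it $O(\log n)$ times and keep the matching with the fewest non-orthogonal pairs. The bound of Lemma~\ref{lem:match} then holds with probability at least $1-1/n$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let the given algorithm take $O(N^{2-\epsilon})$ time on instances of size $N$. We may assume that $\epsilon,\delta<1$. Set
\[
\alpha=\min\{\epsilon,\delta\}/3,\qquad k=\lceil n^\alpha\rceil,\qquad N=kn,\qquad d=\left\lfloor\min\{D(N)/3,\ \log^2n\}\right\rfloor .
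\]
Then $d=\omega(\log n)$. We solve an HS instance $A,B\subseteq\{0,1\}^d$ of size $n$ as follows.
\begin{enumerate}
\item Compute $R$ by Lemma~\ref{lem:sample}.
\item Let $U$ consist of $R$ and $N-|R|$ zero vectors. Find a $(1+N^{-\delta})$-approximate matching between $\phi(U)$ and $\psi(kB)$. Delete from $R$ every vector that is orthogonal to its match.
\item If $|R|>2dN^{1-\delta}$, answer that there is a hitting vector. Otherwise decide by testing every vector of $R$ against all of $B$.
\end{enumerate}
If there is a hitting vector, it stays in $R$, and both branches of step 3 answer correctly. If there is none, then with high probability $R$ fits into $kB$ after step 1. So does $U$, because the zero vectors can take the unused elements of $kB$. By Lemma~\ref{lem:match}, at most $2dN^{1-\delta}$ vectors survive step 2. Step 3 therefore runs the exhaustive test and answers correctly.

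The three steps take $\tilde O(n^2/k+N^{2-\epsilon}+nN^{1-\delta})$ time. Since $N=O(n^{1+\alpha})$ and $\epsilon,\delta\ge3\alpha$, this is $\tilde O(n^{2-\alpha})$.
\end{proof}

An algorithm for the asymmetric problem needs no padding. Its error is then proportional to $|R|$, and we can afford a larger $\eta$ by calling it repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let the given algorithm take $O(N^{2-\epsilon})$ time, with $\epsilon<1$. Set $\alpha=\epsilon/3$, $k=\lceil n^\alpha\rceil$, $N=kn$, and
\[
d=\left\lfloor\min\{D(N)/3,\ \log^2n,\ 1/(4\eta(N))\}\right\rfloor=\omega(\log n).
\]
Given an HS instance $A,B\subseteq\{0,1\}^d$, compute $R$ by Lemma~\ref{lem:sample}. Then repeat the following $\lfloor\log n\rfloor+1$ times: find a $(1+\eta(N))$-approximate matching of $\phi(R)$ into $\psi(kB)$, and delete from $R$ every vector that is orthogonal to its match. Answer that there is a hitting vector if and only if $R$ is nonempty at the end.

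A hitting vector is never deleted. If there is none, then with high probability the initial $R$ fits into $kB$, and hence so do all its subsets. By Lemma~\ref{lem:match}, each round leaves at most $2\eta(N)d|R|\le|R|/2$ vectors, so $R$ ends up empty. The running time is $\tilde O(n^2/k+N^{2-\epsilon})=\tilde O(n^{2-\alpha})$.
\end{proof}

\appendix

\section{Hardness of Low-Rank Assignment}\label{app:lowrank}

A weight matrix of rank at most $r$ is given as the product of an $n\times r$ and an $r\times n$ matrix. The task is to compute the minimum weight of a perfect matching between its rows and columns.

\begin{proof}[Proof of Theorem~\ref{thm:lowrank}]
In Lemma~\ref{lem:layers}, give the edge $(x,y)$ the weight $\norm{x-y}^2$. The same proof shows that the minimum weight is $2nh^2$ if $\mu\ge h$, and is smaller if $\mu<h$. This decides the comparisons in the proof of Theorem~\ref{thm:cp}. The identity
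\[
\norm{x-y}^2=\left(\norm{x}^2,\ 1,\ -2x\right)\cdot\left(1,\ \norm{y}^2,\ y\right)
\]
factors the weight matrix explicitly with $r=D+3$. Theorem~\ref{thm:chen} now gives the result with $c=101$, as in the proof of Theorem~\ref{thm:exact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:chen}}\label{app:chen}

The ideas in this appendix are not new. The recursive use of the Chinese Remainder Theorem is due to Chen \cite{Che20}. Guessing the inner product and squaring it by a tensor product are due to Williams \cite{Wil18}. We use generous constants to keep the calculation short.

The first step packs $b$ bits into one integer in such a way that inner products can still be recovered. Recall that $\log^* x$ is the number of times $\log$ must be applied to $x$ to reach a value at most $1$.

\begin{lemma}\label{lem:crt}
Let $\ell$ be a sufficiently large integer, and put $L_b=\ell^{\,b\cdot8^{\log^*b}}$ for each integer $b\ge1$. In $\poly(L_b)$ time one can tabulate maps $E_b:\{0,1\}^b\to\{0,\dots,L_b-1\}$ and $F_b:\{0,\dots,L_b^4\}\to\mathbb{Z}$ such that
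\[
F_b\Big(\sum_{i=1}^\ell E_b(x_i)E_b(y_i)\Big)=\sum_{i=1}^\ell x_i\cdot y_i
\qquad\text{for all }x_1,\dots,x_\ell,y_1,\dots,y_\ell\in\{0,1\}^b.
\]
\end{lemma}

\begin{proof}
We use induction on $b$. For $b=1$, let both maps be the identity. For $b\ge2$, put $s=\lceil\log b\rceil$, $m=\lceil b/s\rceil$ and $L=L_s$. Then $\log^*s=\log^*b-1$, $ms\le2b$, $L\ge\ell$, and $L\ge2^s\ge m$. Since $L$ is large, Chebyshev's bound $\Omega(z/\log z)$ on the number of primes up to $z$ gives $m$ distinct primes $q_1,\dots,q_m$ in $[L^3,L^4]$.

Pad $x\in\{0,1\}^b$ with zeros and cut it into pieces $x^1,\dots,x^m$ of $s$ bits each. Let $E_b(x)$ be the least nonnegative integer that is congruent to $E_s(x^j)$ modulo $q_j$ for every $j$. Then
\[
E_b(x)<q_1\cdots q_m\le L^{4m}=\ell^{\,4ms\cdot8^{\log^*s}}\le L_b .
\]
The integer $t=\sum_iE_b(x_i)E_b(y_i)$ is congruent modulo $q_j$ to $\sum_iE_s(x_i^j)E_s(y_i^j)$. The latter sum is nonnegative and less than $\ell L^2\le q_j$, so it equals $t\bmod q_j$. By induction, $F_b(t)=\sum_jF_s(t\bmod q_j)$ has the required property. Since $2^b\le L_b$ and $L^4\le L_b$, the primes and the tables can be computed in $\poly(L_b)$ time.
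\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chen}]
Let $\lambda=\log^*n$, $\ell=10^\lambda$, $b=\lceil9^{-\lambda}\log n\rceil$ and $d=b\ell$. Then $d=\omega(\log n)$, while
\[
\log L_b\le b\,8^\lambda\log\ell=O\big(\lambda\,(8/9)^\lambda\log n\big)=o(\log n).
\]
Given an OV instance $A,B\subseteq\{0,1\}^d$, cut each vector $x$ into $\ell$ blocks of $b$ bits, and apply $E_b$ to each block to get $\hat x\in\mathbb{Z}^\ell$. By Lemma~\ref{lem:crt}, $x\cdot y=0$ if and only if $\hat x\cdot\hat y$ lies in
\[
T=\{t\in\mathbb{Z} : 0\le t<\ell L_b^2,\ F_b(t)=0\}.
\]
We build one closest pair instance for each of the $n^{o(1)}$ values $t\in T$.

For $x\in A$ and $y\in B$, form the nonzero integer vectors $u=(\hat x,1,0)$ and $v=(\hat y,-t,1)$, so that $u\cdot v=\hat x\cdot\hat y-t$. The unit vectors $p_x=(u\otimes u)/\norm{u}^2$ and $q_y=-(v\otimes v)/\norm{v}^2$ have dimension $g^2=O(100^\lambda)$, where $g=\ell+2$, and they satisfy
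\[
\norm{p_x-q_y}^2=2+\frac{2(u\cdot v)^2}{\norm{u}^2\norm{v}^2}.
\]
Let $M=n^{o(1)}$ be an integer upper bound on all the denominators $\norm{u}^2\norm{v}^2$. The distance $\norm{p_x-q_y}$ equals $\sqrt2$ if $\hat x\cdot\hat y=t$. Otherwise it is at least $\sqrt{2+2/M}\ge\sqrt2+1/(2M)$.

Multiply all the $p_x$ and $q_y$ by $K=8gM$, and round each coordinate to the nearest integer. The resulting sets $P_t$ and $Q_t$ have coordinates of absolute value at most $K=n^{o(1)}$. Rounding moves each point by at most $g/2$. So a pair with $\hat x\cdot\hat y=t$ ends at distance at most $K\sqrt2+g$, and any other pair ends at distance at least $K\sqrt2+3g$. Hence $A$ and $B$ contain an orthogonal pair if and only if $\mu(P_t,Q_t)<K\sqrt2+2g$ for some $t\in T$. The whole construction takes $n^{1+o(1)}$ time.
\end{proof}

\end{document}
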